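\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\QCSP}{QCSP}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\comb}{comb}
\newcommand{\useq}{\trianglelefteq}
\newcommand{\zv}{\mathbf z}
\newcommand{\xv}{\mathbf x}
\newcommand{\yv}{\mathbf y}
\newcommand{\sv}{\mathbf s}
\newcommand{\av}{\mathbf a}
\newcommand{\bv}{\mathbf b}
\newcommand{\ev}{\mathbf e}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}{Question}

\title{Linear vs Exponential Winning Sets for the\\
Quantified Constraint Satisfaction Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

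\begin{document}
\maketitle
{\footnotesize\tableofcontents}

\begin{abstract}
Zhuk proved that the Quantified Constraint Satisfaction Problem over a finite
domain $A$ is PSpace-complete or in $\Pi_2^P$. Outside the hard case, he showed,
the Universal Player wins any false sentence with $n$ variables using only
$O(n^c)$ plays, where $c$ is doubly exponential in $|A|$. We prove that for a
finite constraint language $O(n)$ plays are enough, and even $O(k)$ plays, where
$k$ is the number of quantifier alternations. This is optimal. Moreover, for every
finite language the worst-case number of plays for sentences with $n$ universal
variables is bounded, $\Theta(n)$, or $2^{\Theta(n)}$. In our bound the doubly
exponential exponent applies only to the arity of the constraints, and we show
that there it cannot be avoided.
\end{abstract}

\section{Introduction}

Fix a finite set $A$ with $|A|\ge2$ and a set $\Gamma$ of relations on $A$, called
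a \emph{constraint language}. The \emph{Quantified Constraint Satisfaction
Problem} $\QCSP(\Gamma)$ asks whether a given sentence
\begin{equation}\label{EQSentence}
\Phi=\exists\yv_0\,\forall\xv_1\,\exists\yv_1\dots\forall\xv_k\,\exists\yv_k\;\varphi
\end{equation}
is true. Here $\xv_i$ and $\yv_i$ are blocks of variables and $\varphi$ is a
conjunction of constraints with relations from $\Gamma$. Without universal
quantifiers this is the Constraint Satisfaction Problem $\CSP(\Gamma)$.

\subsection{Complexity of the QCSP}

For finite $\Gamma$ the problem $\CSP(\Gamma)$ is in P or NP-complete
\cite{Bulatov,ZhukCSP}, whereas $\QCSP(\Gamma)$ may be PSpace-complete
\cite{BBCJK}. Zhuk and Martin \cite{ZM} found languages whose QCSP is complete for
coNP, DP, and $\Theta_2^P$. Zhuk \cite{Zhuk} added $\Pi_2^P$ to this list and
proved that every $\QCSP(\Gamma)$ is PSpace-complete or lies in $\Pi_2^P$. His
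dichotomy follows from a combinatorial theorem on the number of plays needed to
refute a sentence. That theorem is the subject of this paper.

\subsection{Reduction to CSP}

Read (\ref{EQSentence}) as a game between the Universal Player (UP, he) and the
Existential Player (EP, she). A \emph{position of level $m$} is a tuple
$p=(\av_1,\dots,\av_m)$ of values for the blocks $\xv_1,\dots,\xv_m$. We write
$|p|=m$. The \emph{prefixes} of $p$ are the positions $(\av_1,\dots,\av_i)$ with
$0\le i\le m$, and a \emph{play} is a position of level $k$. For each position $p$
take a copy $\yv^p$ of the block $\yv_{|p|}$, and let $Y^p$ be the list of the
copies attached to the prefixes of $p$. The \emph{expansion} of $\Phi$ over a set
$S$ of plays is the CSP instance
\[
\bigwedge_{a\in S}\varphi(Y^a,a).
\]
Its solutions are the strategies of the EP that survive all plays from $S$. The UP
\emph{wins on $S$} if it has no solution. Thus $\Phi$ is false exactly when he
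wins on the set of all plays, in which case we speak of the \emph{full} expansion.

For a No-instance $\Phi$ let $\mu(\Phi)$ be the least size of a set on which the
UP wins. Let $w_\Gamma(n)$ be the maximum of $\mu(\Phi)$ over the No-instances of
$\QCSP(\Gamma)$ with at most $n$ universal variables (zero if there are none). The
number of existential variables is not restricted. Question~1 of \cite{Zhuk} asks
about the smallest winning sets, and we state it as follows.

\begin{problem}\label{QGrowth}
How fast does $w_\Gamma(n)$ grow?
\end{problem}

For collapsible languages, and more generally for languages with polynomially
generated powers, a single set of polynomial size serves all instances
\cite{ChenCollapse,ChenPGP,ZhukPGP}. In general the set depends on the instance,
and the best bound we know of is the following.

\begin{thm}[{\cite[Theorem 3]{Zhuk}}]\label{THMOld}
If $\QCSP(\Gamma)$ is not PSpace-hard, then every No-instance
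$\Phi=\exists y_0\forall x_1\exists y_1\dots\forall x_n\exists y_n\,\varphi$
satisfies
\[
\mu(\Phi)\le |A|^2\cdot(n|A|)^{2^{2|A|^{|A|+1}}}.
\]
\end{thm}

\section{Main Results}

\subsection{Linear winning sets}

The hard languages are described in \cite{Zhuk} by certain tuples of relations
called mighty tuples. We call $\Gamma$ \emph{mighty} if it can define one (see
Section~\ref{SUBMighty}). A mighty language has a PSpace-hard QCSP, so the next
theorem applies whenever Theorem~\ref{THMOld} does.

\begin{thm}\label{THMMain}
Suppose $\Gamma$ is not mighty, $\Phi$ is a No-instance of $\QCSP(\Gamma)$ with
$k\ge1$ universal blocks, and each constraint of $\Phi$ has at most $r$ distinct
variables, where $r\ge2$. Then
\[
\mu(\Phi)\le k\cdot(|A|\,r)^{\eta},\qquad\text{where }\eta=2^{2|A|^{|A|+1}-2}.
\]
\end{thm}

For finite $\Gamma$ the number $r$ is a constant. The bound is then linear in the
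number of alternations and does not depend on the lengths of the blocks. For
arbitrary $\Gamma$ we recover Theorem~\ref{THMOld}, since there $k\le n$,
$r\le 2n+1$, and $n\,(|A|(2n+1))^\eta\le(n|A|)^{4\eta}$.

The winning set has a simple shape. For a set $M$ of plays, let $\comb(M)$ consist
of the plays that start with a prefix of a play from $M$ and give one and the same
value to all the remaining universal variables. We prove that the UP wins on
$\comb(M)$ for some $M$ whose size is bounded in terms of $|A|$ and $r$. So for
finite $\Gamma$ the universal guess in the $\Pi_2^P$ algorithm can be a constant
number of plays.

\subsection{Three growth rates}

The next theorem answers Question~\ref{QGrowth} for finite languages. It uses no
assumption from complexity theory.

\begin{thm}\label{THMTrichotomy}
Suppose $\Gamma$ is a finite constraint language.
\begin{enumerate}
\item If $\Gamma$ is mighty, then $w_\Gamma(n)=2^{\Theta(n)}$.
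\item Otherwise, either $w_\Gamma$ is bounded or $w_\Gamma(n)=\Theta(n)$.
\end{enumerate}
\end{thm}

All three cases occur on $\{0,1,2\}$. The language $\{x=0\}$ has $w_\Gamma\le1$,
and the language $\{x=0,\ x=1,\ (x_1\ne x_2\to y_1=y_2)\}$ is mighty. The
following example gives the remaining case and shows that the factor $k$ in
Theorem~\ref{THMMain} is optimal.

\begin{thm}\label{THMLinearExample}
There is a language $\Gamma$ of three relations on $\{0,1,2\}$ such that
$n+1\le w_\Gamma(n)\le 2n+1$ for all $n\ge1$.
\end{thm}

\subsection{The exponent}

The dependence on the arity has to be of the kind given in Theorem~\ref{THMMain}.

\begin{thm}\label{THMExponent}
Suppose $|A|\ge5$ and $d=2^{(|A|-3)^{|A|-3}-2}$. There are finite languages
$\Gamma_2\subseteq\Gamma_3\subseteq\cdots$ on $A$ such that for every $t\ge2$:
\begin{enumerate}
\item $\Gamma_t$ has arity $2t+|A|-2$, it is not mighty, and $\QCSP(\Gamma_t)$ is
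in P;
\item $\QCSP(\Gamma_t)$ has a No-instance $\Phi$ with $d+2$ universal blocks, at
most $(2d+3)t+|A|$ variables, and $\mu(\Phi)\ge t^d$.
\end{enumerate}
\end{thm}

Hence $\eta$ cannot be replaced by a number smaller than $d$, and both numbers are
$2^{|A|^{|A|+O(1)}}$. The union of the $\Gamma_t$ is not mighty and needs
$\Omega(n^d)$ plays on sentences with $n$ variables. So the linear bound fails for
infinite languages, and for them the doubly exponential exponent of
Theorem~\ref{THMOld} is necessary.

\subsection{Idea of the proof}

We keep the framework of \cite{Zhuk}: universal subsets, universally quantified
parameters in place of constants, and the relaxation of a position in which the UP
promises to repeat one value until the end. The results we import are the
PSpace-hardness of mighty languages and two implications between types of mighty
tuples (Theorems~\ref{THMHard} and~\ref{THMImported}).

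The new ingredient is a Helly theorem (Theorem~\ref{THMHelly}). Over a language of
bounded arity that is not mighty, if universal subsets of one relation have empty
intersection, then boundedly many of them do, whatever the arity of that relation.
A position of the game defines a universal subset of its relaxation. Consequently
a minimal refutation has boundedly many branches on which the UP does more than
repeat a value.

Universal subsets behave like J\'onsson absorbing subuniverses, and several steps
have models in that theory. Lemma~\ref{LEMUnaryHelly} is the analogue of the
theorem of Barto and Bul\'in \cite{BB}, which extends \cite{Barto}, that J\'onsson
absorption implies absorption for finitely related algebras.
Theorem~\ref{THMTree} is related to \cite[Theorem 6]{BKW}, to Kozik's work on
absorbing instances \cite{Kozik} (see also \cite[Section 3.9]{Brady}), and to the
arc-consistency theorem \cite[Theorem 22]{Zhuk}. The pumping argument of
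Lemma~\ref{LEMPumping} follows \cite[Section 6.3]{Zhuk} and \cite{BB}. We prove
all these statements here in the form we need.

\subsection{What remains open?}

The sentences we use for item 1 of Theorem~\ref{THMTrichotomy} have exponentially
many existential variables. We do not prove an exponential lower bound in terms of
the total length of the sentence. We also do not know whether one can decide,
given $\Gamma$, if $w_\Gamma$ is bounded.

\subsection{Structure of the paper}

Sections~\ref{SECLinear} and~\ref{SECExponent} contain the languages for
Theorems~\ref{THMLinearExample} and~\ref{THMExponent}. In Section~\ref{SECProof}
we set up the notation and derive Theorems~\ref{THMMain} and~\ref{THMTrichotomy}
from statements proved afterwards. These are the Helly theorem
(Section~\ref{SECHelly}) and two general lower bounds (Section~\ref{SECLower}).

\section{A constraint language with linear winning sets}\label{SECLinear}

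Let $A=\{0,1,2\}$ and $\Gamma=\{\rho,\sigma,\nu\}$, where
\begin{align*}
\rho(u,x,v)&=(u=x=1\to v=1),\\
\sigma(u,x,v)&=(u,x\in\{0,1\}\to v=\max(u,x)),\\
\nu(u,v)&=\neg(u=1\wedge v=0).
\end{align*}
Gates like $\sigma$, which are switched off by a third value, appear in
\cite{ZM,Zhuk}. Theorem~\ref{THMLinearExample} is the combination of the next two
lemmas. In both, plays are viewed as words over $A$.

\begin{lem}
$w_\Gamma(n)\ge n+1$.
\end{lem}

\begin{proof}
Let $u_0$ and $v_0$ stand for $x_1$, and consider
\[
\exists u_1\forall x_1\dots\exists u_n\forall x_n\,\exists v_1\dots\exists v_n\;\;
\nu(u_n,v_n)\wedge\bigwedge_{i=1}^n
\bigl(\rho(u_{i-1},x_i,u_i)\wedge\sigma(v_{i-1},x_i,v_i)\bigr).
\]
The UP answers $u_i=1$ with $x_i=0$, and answers the first $u_i\ne1$ with $x_i=1$,
which violates $\rho$. If all $u_i$ equal $1$, then $\sigma$ forces $v_n=0$, which
violates $\nu$. So the sentence is false.

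Let the EP play $v_i=\max(x_1,\dots,x_i)$. This satisfies the
$\sigma$-constraints, and $v_n=0$ only on the play $0^n$. If $0^n\notin S$, she
survives $S$ by always playing $u_i=1$. Suppose that no play of $S$ starts with
$0^{i-1}1$. Then she survives $S$ by playing $u_i=\dots=u_n=2$ after $0^{i-1}$,
and $u_j=1$ in all other situations. Hence a winning set has at least $n+1$ plays.
\end{proof}

\begin{lem}
$w_\Gamma(n)\le 2n+1$.
\end{lem}

\begin{proof}
Take a No-instance with at most $n$ universal variables. For a variable $v$ and a
play $a$, let $v^a$ be the copy or the constant that replaces $v$ in
$\varphi(Y^a,a)$. In an expansion we define \emph{forced} values inductively. The
constants $0$ and $1$ are forced to themselves. If the first two arguments of a
$\rho$- or $\sigma$-constraint are forced to values satisfying its premise, and
the third argument is a variable, then that variable is forced to the value in the
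conclusion.

In the full expansion, try to give every forced variable its value and every other
variable the value $2$. This fails. So for some play $a$ either a variable $v^a$
is forced to both $0$ and $1$, or a constraint of $\varphi(Y^a,a)$ is violated by
forced values and constants. For $c\in\{0,1\}$ let $S_c(a)$ be the set of plays
obtained from $a$ by overwriting a possibly empty suffix with $c$. We show that if
$v^a$ is forced to $c$ in the full expansion, then it is forced to $c$ over
$S_c(a)$. Then the UP wins on $S_0(a)\cup S_1(a)$, which has at most $2n+1$
elements.

We prove more. Let $v^b$ be forced to $c$ in the full expansion.
\begin{enumerate}
\item[(0)] If $c=0$ and $a$ arises from $b$ by overwriting some entries with $0$,
then $v^a$ is forced to $0$ over $S_0(a)$.
\item[(1)] If $a$ arises from $b$ by overwriting some entries with $1$, then $v^a$
is forced over $S_1(a)$ to a value that is at least $c$.
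\end{enumerate}
We prove claim $(\varepsilon)$, for $\varepsilon\in\{0,1\}$, by induction on the
derivation. It is clear for universal $v$. Otherwise $v^b$ is forced by a
constraint in a play $b'$ that agrees with $b$ before $v$. Let $a'$ agree with $a$
before $v$ and be equal to $\varepsilon$ afterwards. Then $a'$ arises from $b'$ by
overwriting entries with $\varepsilon$, and
$a'\in S_\varepsilon(a')\subseteq S_\varepsilon(a)$. Apply the induction
hypothesis to the first two arguments of the constraint, with $b'$ and $a'$. In
claim (0) the constraint is a $\sigma$-constraint and both arguments are forced to
$0$. In claim (1) use that both rules are monotone on $\{0,1\}$. In either case the
same constraint in the play $a'$ forces $v^{a'}=v^a$ as required.
\end{proof}

\section{Constraint languages with a doubly exponential exponent}
\label{SECExponent}

Here we prove Theorem~\ref{THMExponent}. Write $A=P\cup\{0,1,*\}$, where
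$P=\{p_1,\dots,p_m\}$ and $m=|A|-3\ge2$. Put $\pi=(p_1,\dots,p_m)$ and
$P'=P^m\setminus\{\pi\}$. There are $2^{m^m-1}\ge d+2$ maps $P'\to\{0,1\}$, so we
can fix distinct ones $\ell_0,\dots,\ell_{d+1}$. Let $\ev_j\in P^t$ have $p_1$ in
place $j$ and $p_2$ elsewhere.

For $b\in\{0,1\}$ put $C_b(\sv,y)=(\sv=\pi\to y=b)$. For $1\le i\le d+1$ let
$R_i^t(\sv,\xv,y_1,\dots,y_t,y)$ be the conjunction of
\begin{align}
\sv=\pi\ \wedge\ \xv=\ev_1\ \wedge\ y_1=\dots=y_t=1&\ \to\ y=1,\label{EQRule}\\
\sv\in P'&\ \to\ y_1=\dots=y_t=\ell_{i-1}(\sv)\ \wedge\ y=\ell_i(\sv).
\label{EQCheck}
\end{align}
Let $\Gamma_t$ consist of $C_0$, $C_1$, and all $R_i^{t'}$ with $2\le t'\le t$.
Its arity is $m+2t+1$. The purpose of (\ref{EQCheck}) is to let the UP win quickly
whenever the rules (\ref{EQRule}) are chained in the wrong order.

\begin{lem}\label{LEMExpLower}
$\QCSP(\Gamma_t)$ has a No-instance $\Phi$ with $d+2$ universal blocks,
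$m+(2d+3)t$ variables, and $\mu(\Phi)\ge t^d$.
\end{lem}

\begin{proof}
Take the prefix
$\forall\sv\,\exists\yv^{d+1}\forall\xv^{d+1}\dots\exists\yv^1\forall\xv^1\,
\exists\yv^0$, where all $\xv^i$ and $\yv^i$ have length $t$. The constraints are
$C_0(\sv,y^{d+1}_1)$, all $C_1(\sv,y^0_j)$, and all
$R^t_i(\sv,\xv^{i,j},\yv^{i-1},y^i_j)$. Here $\xv^{i,j}$ is $\xv^i$ with the
entries $1$ and $j$ exchanged. For $\sv=\pi$ the last constraint says that
$\xv^i=\ev_j$ and $\yv^{i-1}=(1,\dots,1)$ imply $y^i_j=1$.

Let the UP play $\sv=\pi$, so that $y^{d+1}_1=0$. When $y_j^i\ne1$, he plays
$\xv^i=\ev_j$, and then $\yv^{i-1}$ must have an entry different from $1$. In the
end $C_1$ is violated, so the sentence is false.

Suppose $S$ omits one of the $t^d$ plays $(\pi,\ev_{j_{d+1}},\dots,\ev_{j_1})$
with $j_{d+1}=1$. The EP survives $S$ as follows. If $\sv\notin P^m$, all
constraints hold. If $\sv\in P'$, she plays $y^i_j=\ell_i(\sv)$. If $\sv=\pi$, she
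plays $y^i_{j_i}=0$ for $i\ge1$ as long as the UP has followed the omitted play,
and she gives all other variables the value $1$. The rule concluding
$y^i_{j_i}=1$ could then be violated only if he continues with $\ev_{j_i}$. In
that case $i>1$, since the play lies in $S$, and $\yv^{i-1}$ contains a zero.
\end{proof}

\begin{lem}\label{LEMExpUpper}
Every No-instance of $\QCSP(\Gamma_t)$ has an expansion containing an
unsatisfiable set of at most $2t^{d+2}$ constraints.
\end{lem}

\begin{proof}
In the full expansion, use the implications defining the relations to propagate
the values $0$ and $1$. A condition on $\sv$ or $\xv$ counts as true only if the
corresponding arguments are constants satisfying it. If no contradiction arises,
give the remaining variables the value $*$. Since no variable has a value in $P$,
this is a solution. So a contradiction is derived by one or two trees of
implications. In these trees only steps of the form (\ref{EQRule}) have children,
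at most $t$ each, and a premise that is a constant needs no child.

Suppose a step (\ref{EQRule}) with index $i$ concludes $u=1$, the variable $u$ is
a premise of a step with index $i'$, and $i'\ne i+1$. Choose $\sv\in P'$ with
$\ell_i(\sv)\ne\ell_{i'-1}(\sv)$. Apply the map $p_j\mapsto s_j$, which fixes
$0,1,*$, to the two plays in which these steps occur. The new plays still agree
before the variable of which $u$ is a copy. By (\ref{EQCheck}) the two constraints
now give a common variable two different values, and we are done.

Otherwise the indices decrease along every branch. Each tree then has at most
$1+t+\dots+t^{d+1}\le t^{d+2}$ steps.
\end{proof}

Thus $w_{\Gamma_t}\le2t^{d+2}$, and $\Gamma_t$ is not mighty by
Theorem~\ref{THMTrichotomy}. Moreover, a sentence over $\Gamma_t$ is false if and
only if it has a false subsentence with at most $2t^{d+2}$ constraints, which can
be tested in polynomial time. Together with Lemma~\ref{LEMExpLower} this proves
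Theorem~\ref{THMExponent}.

\section{Proof of the main result}\label{SECProof}

\subsection{Definitions and notation}

From now on $A=\{1,\dots,|A|\}$ and $Z=A^{|A|}$. We view $\zv\in Z$ also as the
map $a\mapsto z_a$. The identity map is $\kappa=(1,\dots,|A|)$, and $\zv(p)$ is
obtained from a tuple $p$ by replacing each entry $a$ with $z_a$. A relation is
\emph{q-definable} if it is defined by a formula over $\Gamma$ built with
$\wedge$, $\exists$, and $\forall$.

Put $\Omega=A^Z$. A q-definable relation $\rho(\zv,y_1,\dots,y_t)$ determines
\[
\widehat\rho=\{(f_1,\dots,f_t)\in\Omega^t\mid
\rho(\zv,f_1(\zv),\dots,f_t(\zv))\text{ for all }\zv\in Z\}.
\]
Relations on $\Omega$ of this form are called \emph{definable}. The relation
$\widehat\rho$ is the direct product of its \emph{fibres} $\rho(\zv,\cdot)$. It is
nonempty exactly when all fibres are nonempty, and then it determines them.
Conjunction and existential quantification act on each fibre separately, so they
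preserve definability. The number of pairs of nonempty definable unary relations
is at most
\[
L=(2^{|A|}-1)^{2|A|^{|A|}}.
\]

For binary relations, $S+S'$ is their composition and $mS$ is the $m$-fold
composition of $S$. For unary $B$ we put
$B+S=\{y\mid\exists x\in B\;S(x,y)\}$ and $S+B=\{x\mid\exists y\in B\;S(x,y)\}$.

\subsection{Universal subsets}

Following \cite{Zhuk}, we call $S$ a \emph{universal subset} of $W$, and write
$S\useq W$, if for some q-definable $Q(\zv,\yv,x_1,\dots,x_s)$ the relations $S$
and $W$ on $\Omega$ are determined by
\[
\forall x_1\dots\forall x_s\;Q(\zv,\yv,x_1,\dots,x_s)
\qquad\text{and}\qquad\forall x\;Q(\zv,\yv,x,\dots,x),
\]
respectively. Then $S\subseteq W$. Every definable relation is a universal subset
of itself. Let $\preceq$ be the transitive closure of $\useq$. The next lemma is
\cite[Lemma 11]{Zhuk}. We include the short proof and then use the lemma freely.

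\begin{lem}\label{LEMpp}
Let a formula built from definable relations with $\wedge$ and $\exists$ define
$S$. Let it define $W$ after each occurrence of a relation $S_i$ is replaced by
some $W_i$. If all $S_i\useq W_i$, then $S\useq W$. If all $S_i\preceq W_i$, then
$S\preceq W$.
\end{lem}

\begin{proof}
Let $Q_i$ witness $S_i\useq W_i$. Take new free variables $x_1,\dots,x_{|A|}$ and
replace $S_i(\yv)$ with
\[
W_i(\yv)\wedge\bigwedge_{a_1,\dots,a_s\in A}Q_i(\zv,\yv,x_{a_1},\dots,x_{a_s}).
\]
This relation always contains $S_i$. It equals $S_i$ when
$(x_1,\dots,x_{|A|})=\kappa$, and it equals $W_i$ when all $x_a$ coincide. So the
resulting formula witnesses $S\useq W$. The second claim follows by iteration.
\end{proof}

\subsection{Mighty tuples}\label{SUBMighty}

Consider relations $\Delta(\zv,\delta)$, $D(\zv,\delta,y)$, $B(\zv,\delta,y)$,
$C(\zv,\delta,y)$, and $Q(\zv,\delta,\alpha,y,y')$ on $A$, where $\delta$ is a
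tuple and $\alpha\in A^m$. Once $\zv$ and $\delta$ are fixed, we regard $D,B,C$ as
sets and $Q^\alpha$ as a binary relation. The five relations form a \emph{mighty
tuple} (of type I in \cite{Zhuk}) if the following conditions hold.
\begin{enumerate}
\item[(M1)] For every $\zv$ some $\delta$ satisfies $\Delta(\zv,\delta)$.
\item[(M2)] Whenever $\Delta(\zv,\delta)$ holds, every $Q^\alpha$ is an
equivalence relation on $D$, it equals $D^2$ if $\alpha$ is a constant tuple, and
$B$ and $C$ are (nonempty) classes of $\bigcap_\alpha Q^\alpha$.
\item[(M3)] For some $\zv$ we have $B\ne C$ for all $\delta$ satisfying
$\Delta(\zv,\delta)$.
\end{enumerate}
The language $\Gamma$ is \emph{mighty} if some mighty tuple is q-definable over it.

\begin{thm}[{\cite[Theorem 14]{Zhuk}}]\label{THMHard}
If $\Gamma$ is mighty, then $\QCSP(\Gamma)$ is PSpace-hard.
\end{thm}

\begin{thm}[{\cite[Lemmas 16 and 17]{Zhuk}}]\label{THMImported}
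Suppose $\Gamma$ is not mighty and $S\useq W$ are binary.
\begin{enumerate}
\item[(a)] If $B$ and $C$ are nonempty definable sets, $B+S=B$, $S+C=C$, and
$W\cap(B\times C)\ne\varnothing$, then $B\cap C\ne\varnothing$.
\item[(b)] If $X$ is a nonempty definable set, $\pr_1S=\pr_2S=X$, and $(x,x)\in W$
for all $x\in X$, then $(x,x)\in S$ for some $x$.
\end{enumerate}
\end{thm}

Indeed, a counterexample to (a) or (b), read fibre by fibre, is exactly a mighty
tuple of type III or V, respectively, as defined in \cite[Section 5.4]{Zhuk}. The
cited lemmas state that each of these q-defines a mighty tuple of type I.

In Section~\ref{SECHelly} we prove the following Helly theorem.

\begin{thm}\label{THMHelly}
Suppose $\Gamma$ is not mighty and its relations have arity at most $r$, where
$r\ge2$. Let $R_1,\dots,R_N\preceq R$ have empty intersection. Then some at most
\[
K=(L+1)(|A|r)^L
\]
of the relations $R_j$ have empty intersection.
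\end{thm}

\subsection{Induced CSP instances}

Let $\Phi$ be as in (\ref{EQSentence}). Adding a dummy variable, we may assume
that $\yv_0$ is not empty. As in \cite[Section 5.3]{Zhuk}, define relations in the
variables $\yv_0,\dots,\yv_m,\xv_1,\dots,\xv_m$ by $\cW_k=\varphi$ and, for $m<k$,
\begin{align*}
\cW_m&=\forall x\,\exists\yv_{m+1}\dots\exists\yv_k\;
\varphi(\yv_0,\dots,\yv_k,\xv_1,\dots,\xv_m,x,\dots,x),\\
\cS_m&=\forall\xv_{m+1}\exists\yv_{m+1}\;\cW_{m+1}.
\end{align*}
Note that $\cS_m\subseteq\cW_m$. For a set $M$ of plays let $\cW(M)$ be the
conjunction of the constraints $\cW_{|p|}(Y^p,p)$ over all prefixes $p$ of plays
from $M$. This is an ordinary CSP instance over $A$.

\begin{thm}\label{THMFewPlays}
Suppose $\Gamma$, $r$, and $K$ are as in Theorem~\ref{THMHelly}, and $\Phi$ is a
No-instance with $k\ge1$. Then there is a set $M$ of at most $K|A|^{|A|}$ plays
such that $\cW(M)$ has no solution. In particular, the UP wins on $\comb(M)$.
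\end{thm}

\begin{proof}
For a prefix-closed set $U$ of positions of level less than $k$, consider the
following instance over $\Omega$:
\[
\cJ_U=\bigwedge_{p\in U}\cS_{|p|}(Y^p,\zv(p)).
\]
If $U$ contains all such positions, then a solution in the fibre $\zv=\kappa$
would give a winning strategy for the EP, because
$\cS_{k-1}=\forall\xv_k\exists\yv_k\varphi$. So we can choose an inclusion-minimal
$U$ for which $\cJ_U$ has no solution. Let $R$ be the solution set of
$\bigwedge_{p\in U}\cW_{|p|}(Y^p,\zv(p))$.

For $p\in U$ of level $m$ and a value $\bv$ of the block $\xv_{m+1}$ put
\[
F_{p,\bv}=\forall\zv'\,\exists\yv_{m+1}\;
\cW_{m+1}(Y^p,\yv_{m+1},\zv(p),\zv'(\bv)).
\]
We claim that $F_{p,\bv}\useq\cW_m(Y^p,\zv(p))$. A witness, with $\zv'$ and
$\zv''$ in the role of $x_1,\dots,x_s$, is
\[
\exists\yv_{m+1}\bigwedge_{c\in A}\exists\yv_{m+2}\dots\exists\yv_k\;
\varphi(Y^p,\yv_{m+1},\dots,\yv_k,\zv(p),\zv'(\bv),z''_c,\dots,z''_c).
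\]
Quantifying $\zv'$ and $\zv''$ universally gives $F_{p,\bv}$, since $\zv''=\kappa$
is the most restrictive choice. Replacing all their entries with one universally
quantified variable gives $\cW_m$. This proves the claim, and it follows that
$R\wedge F_{p,\bv}\useq R$.

The conjunction of the $F_{p,\bv}$ over all $\bv$ is $\cS_m(Y^p,\zv(p))$. Hence
the relations $R\wedge F_{p,\bv}$ have empty intersection. By
Theorem~\ref{THMHelly} there are at most $K$ pairs $(p_i,\bv_i)$ such that
\begin{equation}\label{EQSmall}
\bigwedge_{p\in U}\cW_{|p|}(Y^p,\zv(p))\ \wedge\ \bigwedge_iF_{p_i,\bv_i}
\end{equation}
has no solution.

Every maximal position $p$ of $U$ is one of the $p_i$. Suppose it is not. Then $p$
is not the empty position, for otherwise $U=\{p\}$. By minimality,
$\cJ_{U\setminus\{p\}}$ has a solution. This solution satisfies all conjuncts of
(\ref{EQSmall}) except the one for $p$. It also satisfies the $\cS$-constraint of
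the parent of $p$, so it extends to $\yv^p$ in such a way that
$\cW_{|p|}(Y^p,\zv(p))$ holds. This is a contradiction. Thus every position of $U$
is a prefix of some $p_i$.

Choose $h\in Z$ such that (\ref{EQSmall}) has no solution in the fibre $\zv=h$.
For every $i$ and every $g\in Z$, put into $M$ one play extending the position
$(h(p_i),g(\bv_i))$. Suppose $\cW(M)$ has a solution. For $p\in U$, give $\yv^p$
the value that $\yv^{h(p)}$ has in this solution. Then all the constraints
$\cW_{|p|}(Y^p,h(p))$ hold. Each $F_{p_i,\bv_i}$ holds too, since for $\zv'=g$ the
value of $\yv^{(h(p_i),g(\bv_i))}$ is a witness. This contradicts the choice
of~$h$.

Finally, a solution of the expansion over $\comb(M)$ restricts to a solution of
$\cW(M)$. So the UP wins on $\comb(M)$.
\end{proof}

\subsection{Proof of Theorems \ref{THMMain} and \ref{THMTrichotomy}}

\begin{proof}[Proof of Theorem~\ref{THMMain}]
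Replace $\Gamma$ with the set of relations that the constraints of $\Phi$ define
on their distinct variables. This language has arity at most $r$ and is not
mighty. For the set $M$ of Theorem~\ref{THMFewPlays} we get
\[
\mu(\Phi)\le|\comb(M)|\le(k|A|+1)|M|\le 2k|A|^{|A|+1}(L+1)(|A|r)^L.
\]
We have $2|A|^{|A|+1}(L+1)\le2L(L+1)\le2^L\le(|A|r)^{L/2}$. Also
\[
\frac{L}{4\eta}=(1-2^{-|A|})^{2|A|^{|A|}}\le e^{-2}<\frac17,
\]
so $3L/2\le\eta$. Therefore $\mu(\Phi)\le k(|A|r)^\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMTrichotomy}]
We always have $w_\Gamma(n)\le|A|^n$, so item 1 follows from
Lemma~\ref{LEMExponential}. If $\Gamma$ is finite and not mighty, then
$w_\Gamma(n)=O(n)$ by Theorem~\ref{THMMain}. If $w_\Gamma$ is in addition
unbounded, then $w_\Gamma(n)=\Omega(n)$ by Lemma~\ref{LEMGap}.
\end{proof}

\section{The Helly theorem}\label{SECHelly}

\subsection{Definitions}

Throughout this section $\Gamma$ is not mighty, variables range over $\Omega$, and
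the relations in constraints are definable. An \emph{instance} is a finite
conjunction of constraints, each on a nonempty tuple of distinct variables. We
write $\cI(u_1,\dots,u_s)$ for the projection of the solution set of $\cI$ onto
$u_1,\dots,u_s$.

Each constraint $C$ comes with a \emph{relaxation} $C^w\succeq C$, which is $C$
itself unless we say otherwise. The instance $\cI^w$ is obtained by relaxing all
constraints of $\cI$. A constraint of an unsatisfiable instance is \emph{critical}
if relaxing this constraint alone makes the instance satisfiable. An unsatisfiable
instance is \emph{minimal} if deleting any constraint makes it satisfiable.

A \emph{covering} of $\cI$ is an instance $\cJ$ together with a map from its
variables to those of $\cI$ that sends constraints to constraints. We speak of
\emph{copies} of variables and constraints, and copies inherit relaxations. Every
solution of $\cI$ lifts to a solution of $\cJ$. An instance is a \emph{tree} if
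the incidence graph of its variables and constraints is a tree.

\subsection{Auxiliary statements}

We first extend Theorem~\ref{THMImported} from $\useq$ to $\preceq$.

\begin{lem}\label{LEMWalk}
Suppose $S\preceq W$ are binary, $B$ and $C$ are nonempty definable sets,
$B+S=B$, $S+C=C$, and $W\cap(B\times C)\ne\varnothing$. Then
$B\cap C\ne\varnothing$.
\end{lem}

\begin{proof}
Let $S=S_0\useq\dots\useq S_\ell=W$. We show by downward induction on $i$ that the
digraph $S_i$ has a walk from $B$ to $C$, possibly of length zero. This holds for
$i=\ell$. Suppose $S_{i+1}$ has such a walk of length $m$. We may assume $m\ge1$.

Since $B=B+S\subseteq B+S_i$, the sets $B+jS_i$ increase with $j$ and stabilize at
some $B^*\supseteq B$. Likewise the sets $jS_i+C$ stabilize at some
$C^*\supseteq C$. Theorem~\ref{THMImported}(a) applies to $mS_i\useq mS_{i+1}$,
$B^*$, and $C^*$. It gives $B^*\cap C^*\ne\varnothing$, and hence a walk in $S_i$.

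For $i=0$ the walk never leaves $B$, so $B$ meets $C$.
\end{proof}

Call a nonempty definable set $X$ \emph{irreducible} if $\varnothing\ne B\preceq X$
implies $B=X$. A relation $W\subseteq X^2$ is \emph{reflexive} if it contains
$(x,x)$ for all $x\in X$.

\begin{lem}\label{LEMLoop}
Suppose $X$ is irreducible, $S\preceq W\subseteq X^2$, the relation $W$ is
reflexive, and $\pr_1S=\pr_2S=X$. Then $S$ is reflexive.
\end{lem}

\begin{proof}
Let $S=S_0\useq\dots\useq S_\ell=W$. Both projections of every $S_i$ are $X$. If
$S_{i+1}$ is reflexive, then $\{x\mid S_i(x,x)\}$ is a universal subset of $X$. It
is nonempty by Theorem~\ref{THMImported}(b), so it is $X$. The lemma follows by
downward induction.
\end{proof}

\subsection{Finding a tree without a solution}

\begin{thm}\label{THMTree}
Suppose $\cI$ has no solution, and put $E_v=\cI^w(v)$ for each variable $v$. Then
$\cI\wedge\bigwedge_vE_v(v)$ has a covering that is a tree and has no solution.
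\end{thm}

\begin{proof}
Assume that all such trees have solutions. We will find a solution of $\cI$.

For a family $D=(D_v)$ of definable sets and a covering $\cJ$ of $\cI$, let
$\cJ^D$ be $\cJ$ with every copy of each $v$ restricted to $D_v$. Call $D$
\emph{consistent} if $C^D(v)=D_v$ for every constraint $C$ of $\cI$ and every
variable $v$ of $C$. We use two standard facts about arc consistency.
\begin{enumerate}
\item[(i)] Starting from $D$ and repeatedly replacing a set $D_v$ with the current
$C^D(v)$, we reach a consistent family $D'$ contained in $D$. By induction on the
steps, each $D'_v$ equals $\cT^D(u)$ for a covering $\cT$ that is a tree and a
copy $u$ of $v$.
\item[(ii)] If $D$ is consistent and all $D_v$ are nonempty, then $\cT^D(u)=D_v$
for every covering $\cT$ that is a tree and every copy $u$ of $v$.
\end{enumerate}

A \emph{reduction} is a consistent family with $\varnothing\ne D_v\preceq E_v$ for
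all $v$. Apply (i) to $E=(E_v)$. The resulting sets $\cT^E(u)$ are nonempty by our
assumption. Since solutions of $\cI^w$ lift to $\cT^w$, we have
$\cT^E(u)\preceq(\cT^w)^E(u)=E_v$. So reductions exist. Let $D$ be an
inclusion-minimal one.

Let $\cJ$ be any covering, let $u\ne u'$ be copies of $v$, and put $X=D_v$.
Compare $\cJ^D$ with $(\cJ^w)^E$, to which all solutions of $\cI^w$ lift, and
intersect with $X$ or $X^2$. This gives
\begin{equation}\label{EQRelax}
\cJ^D(u)\preceq X,\qquad
\cJ^D(u,u')\preceq W\ \text{ for some reflexive }W\subseteq X^2.
\end{equation}
The same holds if some copies of $v$ are further restricted to a set $B\preceq X$.

\medskip\noindent\textbf{Step 1: every $D_v$ is irreducible.}
Suppose $X=D_v$ is not. Let $\mathcal B$ be the set of all $B\preceq X$ other than
$\varnothing$ and $X$. Let $\mathcal P$ be the set of binary relations $P$ such
that $\pr_2P=X$ and $P\preceq W$ for some reflexive $W\subseteq X^2$. Then
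$\mathcal P$ is closed under composition and contains all reflexive definable
relations on $X$. For $B\in\mathcal B$ and $P\in\mathcal P$ we have
$B+P\preceq X+P=X$.

Draw an arc from $B$ to $B+P$ whenever both sets are in $\mathcal B$ and
$P\in\mathcal P$. Take a strongly connected component with no outgoing arcs, and
let $B$ be inclusion-maximal in it.

We claim that, for every covering $\cT$ that is a tree, $\cT^D$ has a solution in
which all copies of $v$ lie in $B$. Suppose not, and let $U$ be a minimal set of
copies of $v$ whose restriction to $B$ leaves no solution. By (ii), $U$ is not
empty. Pick $u_0\in U$. For $U'\subseteq U\setminus\{u_0\}$ let $G(U')$ be the
projection onto $u_0$ of $\cT^D$ with the variables of $U'$ restricted to $B$.
Then $G(\varnothing)=X$, while $G_0=G(U\setminus\{u_0\})$ is nonempty and disjoint
from $B$.

Choose a minimal $U'$ with $B':=G(U')\ne X$, and pick $u_1\in U'$. Let $P$ be the
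projection onto $(u_1,u_0)$ of $\cT^D$ with $U'\setminus\{u_1\}$ restricted to
$B$. The minimality of $U'$ gives $\pr_2P=X$, and (\ref{EQRelax}) gives
$P\preceq W$ for a reflexive $W$. So $P\in\mathcal P$. Moreover
$B+P=B'\supseteq G_0$, whence $B'\in\mathcal B$ and $B'\not\subseteq B$. By the
choice of the component, $B'+P'=B$ for some $P'\in\mathcal P$. Let $P'\preceq W'$
with $W'$ reflexive.

Put $S=P+P'$ and $W^*=W+W'$. Then $S\preceq W^*$ and $B+S=B$. The set $B+W^*$
contains $B\cup B'$. Since $W^*\in\mathcal P$, the maximality of $B$ gives
$B+W^*=X$. Choose $m\ge1$ with $mS+mS=mS$, and put $C=mS+G_0$. This set is
nonempty because $\pr_2(mS)=X$. We have
\[
B+mS=B,\qquad mS+C=C,\qquad B+mW^*=X\supseteq C.
\]
By Lemma~\ref{LEMWalk}, $B$ meets $C$. Therefore $B=B+mS$ meets $G_0$, a
contradiction. The claim is proved.

Let $\widetilde D$ be $D$ with $D_v$ replaced by $B$, and apply (i) to
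$\widetilde D$. The resulting sets $\cT^{\widetilde D}(u)$ are nonempty by the
claim. If $u$ is a copy of $v'$, then
$\cT^{\widetilde D}(u)\preceq\cT^D(u)=D_{v'}\preceq E_{v'}$. We have obtained a
reduction smaller than $D$, which is impossible.

\medskip\noindent\textbf{Step 2: $\cJ^D$ has a solution for every covering $\cJ$.}
We use induction on the number of incidences minus the number of variables that
occur in constraints. If no variable occurs in two constraints, the statement
follows from consistency.

Otherwise split such a variable $u$, a copy of $v$, into two variables $u$ and
$u'$, each keeping at least one constraint. This gives a covering $\cJ'$, and
$\cJ'^D$ has a solution by induction. Put $S=\cJ'^D(u,u')$. By (\ref{EQRelax}) and
Step 1, both projections of $S$ equal $D_v$. By (\ref{EQRelax}) and
Lemma~\ref{LEMLoop}, $S$ is reflexive. So $\cJ^D$ has a solution.

Taking $\cJ=\cI$ completes the proof.
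\end{proof}

\subsection{Counting critical constraints}

Choose a constraint of a tree $\cT$ as its root. For a constraint $C$, let $\cT_C$
consist of $C$ and all constraints below it.

\begin{lem}\label{LEMPumping}
Suppose $\cT$ is a minimal unsatisfiable rooted tree. Let $C_1,\dots,C_s$ be
constraints other than the root, each below the previous one. If
$\cT_{C_i}\setminus\cT_{C_{i+1}}$ contains a critical constraint for every $i<s$,
then $s\le L$.
\end{lem}

\begin{proof}
Let $u_i$ be the variable directly above $C_i$. Put
$G_i=(\cT\setminus\cT_{C_i})(u_i)$ and $H_i=\cT_{C_i}(u_i)$. These sets are
disjoint, and they are nonempty by minimality. If $s>L$, then
$(G_i,H_i)=(G_j,H_j)$ for some $i<j$. Let
$S=(\cT_{C_i}\setminus\cT_{C_j})(u_i,u_j)$. Then $G_i+S=G_j=G_i$ and
$S+H_j=H_i=H_j$. Relaxing a critical constraint of $\cT_{C_i}\setminus\cT_{C_j}$
turns $S$ into a relation $W\succeq S$ that meets $G_i\times H_j$. By
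Lemma~\ref{LEMWalk}, $G_i$ meets $H_j=H_i$, a contradiction.
\end{proof}

The next lemma is the only place where the arity of $\Gamma$ enters.

\begin{lem}\label{LEMUnaryHelly}
Suppose the relations of $\Gamma$ have arity at most $r$, where $r\ge2$. Let
$\rho$ be a definable relation on a set $V$ of variables, let
$v_1,\dots,v_t\in V$, not necessarily distinct, and let $B_i\preceq B_i^w$ be
unary. If $\rho\wedge\bigwedge_iB_i(v_i)$ has no solution and all the constraints
$B_i(v_i)$ are critical, then $t\le(|A|r)^L$.
\end{lem}

\begin{proof}
We may assume $t\ge2$, so $\rho$ and all $B_i$ are nonempty. Choose $h\in Z$ such
that the fibre $\zv=h$ has no solution.

\medskip\noindent\textbf{Reducing the arity.}
Take a formula over $\Gamma$ defining $\rho(\zv,V)$. Replace each subformula
$\forall x\,\psi(x)$ with $\bigwedge_{a\in A}\psi(z'_a)$ and rename the bound
variables apart. This gives a formula $\exists V'\,\Psi(\zv,\zv',V,V')$, where
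$\Psi$ is a conjunction of atoms. It follows from $\rho(\zv,V)$ for every $\zv'$,
and it is equivalent to $\rho(\zv,V)$ for $\zv'=\kappa$.

Let $\cI$ be the instance consisting of the atoms of $\Psi(\zv(h),\zv,V,V')$ and
the constraints $B_i(v_i)$, where $\zv(h)$ is substituted for $\zv$ in $B_i$ and
$B_i^w$. The same substitution in the witnesses shows that $B_i\preceq B_i^w$
still holds. The fibre of $\cI$ at $\kappa$ is equivalent to the old fibre at $h$,
so $\cI$ has no solution. The fibre of $\cI$ at any $\zv$ is implied by the old
fibre at $\zv(h)$, and this remains so after relaxing one $B_i$. Hence every $B_i$
is still critical. Atoms containing only parameters are therefore true and can be
dropped. Every other constraint of $\cI$ is a definable relation on at most $r$
variables.

\medskip\noindent\textbf{Choosing a tree.}
Among the unsatisfiable trees given by Theorem~\ref{THMTree}, choose $\cT$ with
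the fewest copies of the constraints $B_i$ and, subject to this, with the fewest
constraints. Then $\cT$ is minimal and has the following properties.
\begin{itemize}
\item Every copy of a $B_i$ is critical. Otherwise we could replace it with
$E_{v_i}\subseteq B_i^w$ and keep the tree unsatisfiable.
\item Every $B_i$ has a copy in $\cT$. Otherwise take a solution of $\cI$ with
$B_i$ relaxed. It satisfies all the constraints $E_v$, so it lifts to a solution
of $\cT$.
\item Every variable $u$ lies in at most $|A|$ constraints. Indeed, the
projections onto $u$ of the branches at $u$ have empty intersection in some fibre.
There they are subsets of $A$, so at most $|A|$ of the branches are needed.
\end{itemize}

\noindent\textbf{Counting.}
Root $\cT$ at a constraint $C_0$, and let $N(C)$ be the number of copies of the
$B_i$ in $\cT_C$. Each constraint has fewer than $|A|r$ child constraints.
Starting from $C_0$, pass to a child with the largest $N$, as long as this value
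is positive. We get constraints $C_0,C_1,\dots,C_s$ with $N(C_s)=1$ and
$N(C_{j+1})\le N(C_j)\le|A|r\cdot N(C_{j+1})$. By Lemma~\ref{LEMPumping}, the
numbers $N(C_1),\dots,N(C_s)$ take at most $L$ different values. So $N$ drops at
most $L$ times along $C_0,\dots,C_s$, and $t\le N(C_0)\le(|A|r)^L$.
\end{proof}

\subsection{Proof of Theorem \ref{THMHelly}}

We may assume that $R\ne\varnothing$ and that its arity is positive. Let $\cI$
consist of the constraints $R_1,\dots,R_N$ on one tuple of variables, each with
the relaxation $R$. Take an unsatisfiable tree from Theorem~\ref{THMTree}. Since
$E_v=\pr_vR\ne\varnothing$, the tree contains a copy of some $R_j$. By
connectedness, each of its variables lies in such a copy. As $R_j\subseteq R$, the
constraints $E_v$ are then redundant. So $\cI$ itself has a covering that is an
unsatisfiable tree. Let $\cT$ be one with the fewest constraints. It is minimal.

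The relations $R_j$ occurring in $\cT$ have empty intersection, because a common
tuple would lift to a solution of $\cT$. It remains to show that $\cT$ has at most
$K$ constraints. We may assume it has at least two.

Every constraint $C$ of $\cT$ is critical. To see this, take another constraint
$C'$ sharing a variable with $C$. Delete $C$, and identify each of its variables
with the variable of $C'$ that is a copy of the same variable of $\cI$. This moves
the branches attached to $C$ over to $C'$. The result is again a covering and a
tree, and it has fewer constraints, so it has a solution. The relation of $C'$ is
contained in $R$. Hence this solution gives a solution of $\cT$ with $C$ relaxed.

Root $\cT$ at any constraint. By Lemma~\ref{LEMPumping}, each path going down from
the root has at most $L+1$ constraints. Now consider the constraints without child
constraints. Such a constraint, say a copy of $R_j$, shares only one variable $u$
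with the rest of the tree. It can therefore be replaced with the unary constraint
$\pr_uR_j\preceq\pr_uR$, which is again critical. Apply Lemma~\ref{LEMUnaryHelly},
with $\rho$ the solution set of the remaining constraints. It shows that there are
at most $(|A|r)^L$ constraints without children. Thus $\cT$ has at most
$(L+1)(|A|r)^L=K$ constraints. \qed

\section{Lower Bound Claims}\label{SECLower}

\subsection{Exponential winning sets for a mighty tuple}

The pigeonhole device in the next proof comes from \cite[Section 7.2]{Zhuk}.

\begin{lem}\label{LEMExponential}
If $\Gamma$ is mighty, then $w_\Gamma(n)=2^{\Omega(n)}$.
\end{lem}

\begin{proof}
Take a q-definable mighty tuple with $\alpha\in A^m$. Let $\mathcal F$ be the
family of $m$-element subsets of $\{1,\dots,m|A|\}$, and put $N=|\mathcal F|\ge2$.
For every $\xv\in A^{m|A|}$ there is $I\in\mathcal F$ such that the subtuple
$\xv|I$ is constant.

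Fix $t\ge1$ and enumerate $\mathcal F^t$ as $(I^j_1,\dots,I^j_t)$,
$j=1,\dots,N^t$. Omitting the parameters $\zv$ and $\delta$ from $B$, $C$, and
$Q$, consider the sentence
\begin{multline*}
\forall\zv\,\exists\delta\,\exists u_0\dots\exists u_{N^t}\,
\forall\xv_1\dots\forall\xv_t\quad
\Delta(\zv,\delta)\wedge B(u_0)\wedge C(u_{N^t})\wedge{}\\
\bigwedge_{j=1}^{N^t}
\bigl(Q^{\xv_1|I^j_1}+\dots+Q^{\xv_t|I^j_t}\bigr)(u_{j-1},u_j).
\end{multline*}
Substitute the q-definitions and bring the result to prenex form. Since $\forall$
distributes over $\wedge$, all the substituted definitions can share their
universal variables. We get an instance of $\QCSP(\Gamma)$ with $tm|A|+O(1)$
universal variables.

This instance is false. Let the UP play $\zv$ from (M3). For every $j$ and
$\alpha$ he can make all the subtuples $\xv_s|I^j_s$ equal to $\alpha$. So the EP
needs $(u_{j-1},u_j)\in\bigcap_\alpha Q^\alpha$ for all $j$. By (M2) this would
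give $B=C$.

Say that a play \emph{touches} $j$ if none of the subtuples $\xv_s|I^j_s$,
$s=1,\dots,t$, is constant. A play touches at most $(N-1)^t$ indices. If
$|S|<(N/(N-1))^t$, then some $j$ is touched by no play of $S$. The EP survives $S$
as follows. Given $\zv$, she picks $\delta$ by (M1) and elements $b\in B$ and
$c\in C$. She plays $u_i=b$ for $i<j$ and $u_i=c$ for $i\ge j$. All relations
$Q^\alpha$ are reflexive on $D$, and for plays from $S$ one factor of the $j$-th
composition is $D^2$. So every conjunct is true, and she finishes by following
winning strategies inside the q-definitions. Hence a winning set has at least
$(N/(N-1))^t$ plays.
\end{proof}

\subsection{No growth between bounded and linear}

\begin{lem}\label{LEMGap}
If $\Gamma$ is finite and not mighty, and $w_\Gamma$ is unbounded, then
$w_\Gamma(n)=\Omega(n)$.
\end{lem}

\begin{proof}
Let $K_1=K|A|^{|A|}$ be the bound from Theorem~\ref{THMFewPlays}, and fix an
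integer $s>|A|K_1$. We construct a No-instance with at most $2s|A|^{K_1}$
universal variables and $\mu\ge s$. Since $w_\Gamma$ is nondecreasing, this proves
the lemma. Start with a No-instance $\Phi$ of the form (\ref{EQSentence}) with
$\mu(\Phi)\ge s$.

\medskip\noindent\textbf{Bringing $\mu$ below $2s$.}
Let $x$ be a new variable. For $0\le i<k$ let $\varphi_i$ be $\varphi$ with all
variables of $\xv_{i+1},\dots,\xv_k$ replaced by $x$, and with
$\yv_{i+1},\dots,\yv_k$ replaced by fresh variables. For $0\le j\le k$ let
$\Phi_j$ have the matrix $\varphi\wedge\varphi_0\wedge\dots\wedge\varphi_{j-1}$.
Its prefix is that of $\Phi$, followed by $\forall x$ and then by existential
quantifiers over the fresh variables. All $\Phi_j$ are false, and
$\mu(\Phi_0)\ge\mu(\Phi)\ge s$.

Let $M$ be given by Theorem~\ref{THMFewPlays} for $\Phi$. A solution of the
expansion of $\Phi_k$ over $M\times A$ would restrict to a solution of $\cW(M)$.
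So $\mu(\Phi_k)\le|A|K_1<s$.

Next we show that $\mu(\Phi_j)\le2\mu(\Phi_{j+1})$. Let the UP win on $S$ in
$\Phi_{j+1}$. For each $(a,c)\in S$ add to $S$ the play $(a',c)$, where $a'$ is
$a$ with all blocks after the $j$-th overwritten by $c$. Suppose the expansion of
$\Phi_j$ over the enlarged set has a solution. In the play $(a,c)$, give the fresh
variables of $\varphi_j$ the values that $\yv_{j+1},\dots,\yv_k$ have in the play
$(a',c)$. This solves the expansion of $\Phi_{j+1}$ over $S$, a contradiction.

Taking the last $j$ with $\mu(\Phi_j)\ge s$, we get a No-instance $\Phi'$ with
$s\le\mu(\Phi')<2s$.

\medskip\noindent\textbf{Reducing the number of blocks.}
Let $S$ be a smallest winning set for $\Phi'$. Call a universal variable
\emph{branching} if it is the first place where some two plays of $S$ differ.
There are fewer than $|S|$ branching variables. Move every existential quantifier
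to the right until it stands before the next branching variable, or at the end of
the prefix. The new sentence $\Phi''$ has at most $|S|<2s$ universal blocks. Its
expansion over $S$ is the same as that of $\Phi'$, so it is false. Postponing her
moves only helps the EP, so $\mu(\Phi'')\ge s$.

\medskip\noindent\textbf{Reducing the lengths of the blocks.}
Apply Theorem~\ref{THMFewPlays} to $\Phi''$, obtaining a set $M''$ of at most
$K_1$ plays. Identify two universal variables of the same block whenever they have
equal values in each play of $M''$. At most $|A|^{K_1}$ variables remain in each
block. All plays of $\comb(M'')$ respect the identifications, so the resulting
sentence is false. Every winning set for it is also a winning set for $\Phi''$, so
it has $\mu\ge s$.
\end{proof}

\end{document}
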